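\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{context}[thm]{Context}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{question}[thm]{Question}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\Mons}{\mathfrak{M}}
\newcommand{\olI}{\overline{I}}
\newcommand{\mub}{\bar{\mu}}
\newcommand{\ind}{\downarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\claim}[1]{\medskip\noindent\emph{Claim #1:}\ }
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rk}{R}

\title{Almost Indiscernible Theories and Saturated Free Algebras over an Arbitrary Base}
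\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theory is almost indiscernible if a large saturated model is algebraic over an indiscernible set of $\mu$-tuples. Kucera and Pillay proved that every extension of a certain $a$-model is then algebraic over that $a$-model and an independent set of weight one tuples. We remove the hypothesis on the base. The conclusion holds for every pair of models $M\preceq N$ (Theorem \ref{main}). Moreover every model has such a decomposition over a finite set if $\mu$ is finite, and over a set of size at most $\mu$ otherwise (Theorem \ref{small}). We also prove the converse, and so characterize the almost indiscernible theories (Theorem \ref{converse}). The theory of a saturated free algebra is shown to be totally transcendental in a language of any size (Theorem \ref{tt}), which answers a question of Kucera and Pillay. Each of its models is generated, as an algebra, by a finite set and finitely many Morley sequences (Theorem \ref{generated}).
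\end{abstract}

\tableofcontents

\section{Preliminaries}

Baldwin and Shelah \cite{BS} studied uncountable free algebras which are saturated, and sought to generate the models of their theories by indiscernible sets. Pillay and Sklinos \cite{PS} found the status of Theorem 2 of \cite{BS} unclear. They proved a weaker statement, for the wider class of countable almost indiscernible theories. Kucera and Pillay \cite{KP} extended it to uncountable languages and infinite tuples.

Their result, \cite[Theorem 2.10]{KP}, is the best one known to us. It concerns a particular $a$-model $M_{\mub}$, and says that any $N\succeq M_{\mub}$ is algebraic over $M_{\mub}$ and an independent set of weight one tuples. Every such $N$ is itself an $a$-model, so no model omitting a type is covered.

Our first aim is to cover all models. Theorem \ref{main} replaces $M_{\mub}$ by an arbitrary model. Theorem \ref{small} shrinks the base to fewer than $\mub$ elements of $N$, and Example \ref{sharp} shows that this is optimal. Our second aim is the converse, Theorem \ref{converse}: among the $|T|$-stable theories, the structure theorem characterizes almost indiscernibility. A characterization was previously available for modules \cite[Corollary 2.18]{KP}.

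Finally we return to free algebras, where algebraic closure can be replaced by generation. We prove that the theory of a saturated free algebra is totally transcendental. This was known for countable languages \cite{BS} and for modules \cite{KP}. The general case is \cite[Question 4.7]{KP}, raised again by Pillay and Rothmaler \cite[Question 1]{PR}.

We use \cite[Chapter 1]{GST} and \cite{Bal} freely for standard stability theory.

\subsection{The definitions}

Throughout, $T$ is complete with infinite models, and $\tau=|T|$. Until Section 3 we work in $\Mons^{\mathrm{eq}}$ for a monster model $\Mons$, so a finite tuple counts as an element. Models are small elementary submodels. We write $B\ind_A C$ for forking independence.

\begin{defn}[\cite{KP}]
Let $0<\mu\le\tau<\kappa$. The theory $T$ is \emph{$(\mu,\kappa)$-almost indiscernible} if some saturated model of size $\kappa$ is the algebraic closure of an indiscernible set of $\mu$-tuples. It is \emph{almost indiscernible} if this holds for some $\mu$ and $\kappa$. We put $\mub=\aleph_0$ for finite $\mu$, and $\mub=\mu^+$ for infinite $\mu$.
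\end{defn}

\begin{defn}
Let $T$ be stable.
\begin{enumerate}
\item $T$ has \emph{algebraic amalgams} if $\acl(N_1N_2)$ is a model whenever $M\preceq N_1,N_2$ are models with $N_1\ind_M N_2$.
\item A \emph{block} over a model $M$ is a model $P\succneqq M$ such that $\tp(P/M)$ has weight one.
\end{enumerate}
\end{defn}

By induction and unions of chains, (a) extends to any independent family of elementary extensions of $M$.

\subsection{Basic facts}

For the rest of Section 1, $T$ is \textbf{superstable and nonmultidimensional}. We write $\rk$ for Shelah's rank $R^\infty$, and ``tt'' for ``totally transcendental''. A \emph{class} is a nonorthogonality class of regular types. We say that $B$ \emph{dominates} $C$ over $A$ if $u\ind_A B$ always implies $u\ind_A BC$. A regular type is \emph{trivial} if, over any base, three pairwise independent realizations of its nonforking extension are independent.

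\begin{fac}\label{facts}\quad
\begin{enumerate}
\item If $A\subseteq A'$ and $BC\ind_A A'$, then $B$ dominates $C$ over $A$ iff it does so over $A'$. If $(B_i)_i$ is independent over $A$ and each $B_i$ dominates $C_i$, then $(B_iC_i)_i$ is independent and $\bigcup B_i$ dominates $\bigcup C_i$.
\item Over an $a$-model, almost orthogonal types are orthogonal, and nonorthogonal regular types have isomorphic $a$-prime models. If $T$ is tt, every proper elementary extension of a model $M$ realizes a strongly regular type over $M$, and nonorthogonal strongly regular types over $M$ have isomorphic prime models.
\item Two nonorthogonal regular types over $\acl(A)$, one of which is trivial, are not almost orthogonal.
\item A nonalgebraic stationary type is nonorthogonal to each of its conjugates over $\acl(\emptyset)$. Elementary extensions of $a$-models are $a$-models.
\end{enumerate}
\end{fac}

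Only (d) uses nonmultidimensionality; see \cite[1.9, 1.10]{KP}. We also need a uniform version of the open mapping theorem.

\begin{lemma}\label{open}
Suppose $\models\varphi(b,c)$ and $b\ind_A c$. There are $a\in A$ and $\psi(x,y)\in\tp(ba)$ with the following property. If $\models\psi(b',a')$ and $a'\in A'$, then $\varphi(b',z)$ has a solution independent from $b'$ over $A'$, and it has a solution in $A'$ if $A'$ is a model.
\end{lemma}

\begin{proof}
Let $\delta(x)$ be the $\varphi$-definition of $\stp(c/A)$, so $\models\delta(b)$. Each solution of $\delta$ satisfies $\varphi(x,c_i)$ for some term $c_i$ of a fixed infinite Morley sequence in $\stp(c/A)$. By compactness, finitely many instances of $\varphi$ cover $\delta$. Hence some number $k$ of instances cover the disjunction $\psi_0(x,a)$ of the $A$-conjugates of $\delta$. Let $\psi(x,y)$ be
\[
\psi_0(x,y)\wedge\exists z_1\dots z_k\,\forall x'\Big(\psi_0(x',y)\to\bigvee_i\varphi(x',z_i)\Big).
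\]
The witnesses $z_i$ for $a'$ can be chosen independent from $b'$ over $A'$, and inside $A'$ if it is a model.
\end{proof}

\subsection{A definable rank}

Prime models are not available over an arbitrary base, and a rank will take their place. A continuous rank with definability properties was constructed for these theories by Chowdhury, Loveys and Tanovi\'c \cite{CLT}, and the idea of such a rank is theirs. We give a direct proof of the properties that we need.

\begin{prop}\label{rank}
There is an automorphism invariant assignment of ordinals $\rho(b/A)$ to elements $b$ and sets $A$ such that:
\begin{itemize}
\item[\textup{(R1)}] If $b$ forks with $B\supseteq A$ over $A$, then $\rho(b/B)<\rho(b/A)$.
\item[\textup{(R2)}] There is $\varphi(x,a)\in\tp(b/A)$ such that $\rho(b'/A')\le\rho(b/A)$ whenever $a'\in A'$ and $\models\varphi(b',a')$.
\end{itemize}
We say that a formula as in \textup{(R2)} \emph{bounds} $\rho(b/A)$.
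\end{prop}

\begin{proof}
Fix an $a$-model $E$. Until the end of Claim 4, all parameter sets contain $E$. An \emph{analysis} of $b$ over $A$ is a finite sequence $(u_1,\dots,u_n)$, possibly empty, with $b\in\acl(Au_1\dots u_n)$. Step $i$ is \emph{free} if $u_i\ind_{Au_{<i}}b$. A free step costs $0$, and any other step costs $\omega^{\rk(u_i/E)}$. The cost of an analysis is the natural sum $\oplus$ of the costs of its steps. Let $\rho_E(b/A)$ be the least cost of an analysis. Prefixing a step shows that
\begin{equation}\label{step}
\rho_E(b/A)\le\omega^{\rk(u/E)}\oplus\rho_E(b/Au),
\end{equation}
where the first summand can be omitted if $u\ind_A b$.

\claim{1} $\rho_E(b/B)\le\rho_E(b/A)$ for $A\subseteq B$, and $\rho_E(b/A)\le\rho_E(u/A)\oplus\rho_E(b/Au)$.

Move an analysis $\bar u$ of $b$ over $A$ so that $\bar u\ind_{Ab}B$. A free step then satisfies $u_i\ind_{Au_{<i}}bB$, so it stays free over $B$. This gives the first inequality. For the second, take a cheapest analysis $\bar v$ of $u$ over $A$ with $\bar v\ind_{Au}b$. Its free steps satisfy $v_i\ind_{Av_{<i}}ub$. Follow it by the free step $u$ and a cheapest analysis of $b$ over $A\bar vu$.

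\claim{2} If $\rk(u/A)=\alpha$, then $\rho_E(u/A)<\omega^{\alpha+1}$.

We use induction on $\alpha$, the algebraic case being clear. The type $\stp(u/A)$ does not fork over some finite tuple, whose strong type is realized in $E$. So by Fact \ref{facts}(d) it is nonorthogonal to some $q\in S(E)$ of rank $\alpha$. There are therefore $c$ and $d\models q$ such that $u\ind_A c$ and $u$ forks with $cd$ over $A$. By \eqref{step} and induction,
$\rho_E(u/A)\le\omega^\alpha\oplus\rho_E(u/Acd)<\omega^{\alpha+1}$.

\claim{3} If $b$ has an analysis $\bar u$ over $A$ of cost $\gamma$, and $b$ forks with $B\supseteq A$ over $A$, then $\rho_E(b/B)<\gamma$.

We use induction on the length of $\bar u$, which cannot be $0$. Assume $\bar u\ind_{Ab}B$, and let $\gamma'$ be the cost of the steps after the first. If $b$ forks with $B$ over $Au_1$, then $\rho_E(b/Bu_1)<\gamma'$. The first step costs no more over $B$ than over $A$, and we are done. Otherwise $u_1$ forks with $B$ over $A$. Then the first step is not free, and $\rk(u_1/B)<\beta:=\rk(u_1/E)$. Claims 1 and 2 give
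\[
\rho_E(b/B)\le\rho_E(u_1/B)\oplus\rho_E(b/Bu_1)<\omega^\beta\oplus\gamma'=\gamma .
\]

\claim{4} If $b$ has an analysis over $A$ of cost $\gamma$, there are $a\in A$ and $\varphi(x,y)\in\tp(ba/E)$ such that $\rho_E(b'/A')\le\gamma$ whenever $a'\in A'$ and $\models\varphi(b',a')$.

For the empty analysis take a formula which is algebraic in $x$ for every $y$. Otherwise induction gives a formula $\varphi'(x,y,z)$, true of $(b,a,u_1)$, for the steps after the first. If the first step is free, apply Lemma \ref{open} to $ba\ind_A u_1$, with $E$ named, and use \eqref{step}. If it is not, take $\exists z(\theta(z)\wedge\varphi')$, where $\theta\in\tp(u_1/E)$ has rank $\rk(u_1/E)$.

\medskip
Now let $A$ be arbitrary, and define
\[
\rho(b/A)=\min\{\rho_E(b/AE): E\text{ an $a$-model},\ E\ind_\emptyset Ab\}.
\]
Let $E$ attain the minimum. For (R1), move $E$ over $Ab$ so that $E\ind_\emptyset Bb$. Then $b$ forks with $BE$ over $AE$, and Claim 3 applies.

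For (R2), let $\varphi_0(x,y)\in\tp(ba/E)$, with $a\in A$, be given by Claim 4. By the open mapping theorem there is $\varphi\in\tp(ba)$ such that every type over $\emptyset$ containing $\varphi$ has a nonforking extension to $E$ containing $\varphi_0$. Suppose $\models\varphi(b',a')$ and $a'\in A'$. After moving $b'A'$ by an automorphism, we have $b'A'\ind_\emptyset E$ and $\models\varphi_0(b',a')$. So $\rho(b'/A')\le\rho(b/A)$.
\end{proof}

\begin{lemma}\label{minimal}
Let $X$ be a subset of a model $N$ and $\psi$ a formula over $X$. Let $b$ have least $\rho(b/X)$ among the solutions of $\psi$ in $N$. Then $b\ind_X u$ whenever $\tp(u/X)$ is finitely satisfiable in $X$. In particular, $X$ dominates $b$ over any model $M\subseteq X$.
\end{lemma}

\begin{proof}
Otherwise $\rho(b/Xu)<\rho(b/X)$. Let $\varphi(x,a,u)$, with $a\in X$, bound $\rho(b/Xu)$. For some $u'\in X$ the formula $\psi(x)\wedge\varphi(x,a,u')$ is consistent. A solution in $N$ contradicts the choice of $b$.
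\end{proof}

Results like the next two are familiar under additional hypotheses on $M$. See Shelah and Buechler \cite{SB} for $na$-extensions, and \cite[Lemma 1.11]{KP}, whose argument we adapt, for $a$-models.

\begin{cor}\label{hull}
If $M\preceq N$ and $M\subseteq X\subseteq N$, there is a model $M'\preceq N$ which contains $X$ and is dominated by $X$ over $M$.
\end{cor}

\begin{proof}
Take a maximal subset of $N$ dominated by $X$ over $M$. By Lemma \ref{minimal} it passes the Tarski--Vaught test.
\end{proof}

\begin{lemma}\label{three}
Let $M\preceq M'\precneqq N$, and let $\gamma$ be the least value of $\rho(b/M')$ for $b\in N\setminus M'$.
\begin{enumerate}
\item If $b$ attains this value, then every $\stp(u/B)$ with $\rho(u/B)<\gamma$ is orthogonal to $\tp(b/M')$. In particular $\tp(b/M')$ is regular.
\item The value is attained by some $c$ with $c\ind_M M'$.
\end{enumerate}
\end{lemma}

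\begin{proof}
Let $b$ attain the value, and put $p=\tp(b/M')$. We first show:
\begin{quote}
$(*)$ Let $M_0\preceq M'$ and $a\ind_{M_0}M'$. If $p$ is nonorthogonal to a stationary type containing $\varphi(z,a)$, then $\models\varphi(c',a')$ for some $a'\in M_0$ and $c'\in N\setminus M'$.
\end{quote}
There are $C\supseteq M'a$, a realization $b_1$ of $p|C$, and a solution $c_1$ of $\varphi(z,a)$ which forks with $b_1$ over $C$. As $\tp(b_1/Cc_1)$ is not an heir of $p$, there are $e\in C$ and $\chi(x,z,w)$ over $M'$ such that $\models\chi(b_1,c_1,e)$, while $\chi(b,z,w)$ has no solution in $M'$. Let $\delta(w,y)$ be the definition of $p$ for $\exists z(\chi(x,z,w)\wedge\varphi(z,y))$. Then $\models\delta(e,a)$. By finite satisfiability, $\models\delta(e',a')$ for some $a'\in M_0$ and $e'\in M'$. So some $c'\in N$ satisfies $\chi(b,c',e')\wedge\varphi(c',a')$, and $c'\notin M'$.

Part (a) follows from $(*)$ with $M_0=M'$ and a formula bounding $\rho(u/B)$. Regularity then follows from (R1).

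For (b), let $\varphi(x,a_0)$ bound $\rho(b/M')$. Choose an automorphism $\sigma$ over $M$ with $\sigma(a_0)\ind_M M'$. Since $\sigma(p)$ is nonorthogonal to $p$, $(*)$ gives $a'\in M$ and $c\in N\setminus M'$ with $\models\varphi(c,a')$. Then $\rho(c/M')=\gamma$ and $\rho(c/M)\le\gamma$, so $c\ind_M M'$ by (R1).
\end{proof}

\section{Almost indiscernible theories}

\begin{context}
Except in Theorem \ref{converse}, $T$ is $(\mu,\kappa)$-almost indiscernible. We stretch the given indiscernible set to a set $\olI=(e_\alpha)_\alpha$ of the size of $\Mons$, and write $I_\lambda=\{e_\alpha:\alpha<\lambda\}$ and $M_\lambda=\acl(I_\lambda)$.
\end{context}

\subsection{Basic facts}

\begin{fac}[{\cite[2.2, 2.4--2.6, 2.8]{KP}}]\label{kp}
$T$ is superstable, $\tau$-stable and nonmultidimensional. We may take $\Mons=\acl(\olI)$. For small infinite $J\subseteq\olI$, the set $\acl(J)$ is an $a$-model, and $\olI\setminus J$ is a Morley sequence over it. If $\mu$ is finite, there are finitely many classes.
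\end{fac}

The descent in the next proof is an instance of Shelah's Tarski--Vaught argument for stable systems \cite[XII.2]{Sh}.

\begin{prop}\label{amalgam}
$T$ has algebraic amalgams.
\end{prop}

\begin{proof}
Let $N_1\ind_M N_2$. Choose a small infinite $J_0\subseteq\olI$ with $M\subseteq M^*:=\acl(J_0)$. Move $N_1N_2$ over $M$ so that $N_1N_2\ind_M M^*$. Then $N_1\ind_{M^*}N_2$. Choose small $J_i\subseteq\olI\setminus J_0$ with $N_i\subseteq N_i^*:=\acl(J_0J_i)$. We may move $J_2N_2$ over $M^*$ to make $J_2$ a subset of $\olI$ disjoint from $J_1$, since by stationarity this does not change $\tp(N_1N_2/M^*)$. Now $N_1^*\ind_{M^*}N_2^*$, and $\acl(N_1^*N_2^*)$ is a model.

Let $\theta(x,c)$ be consistent, with $c\in\acl(N_1N_2)$. It has a solution satisfying $\alpha(x,b_1,b_2)$, where $b_i\in N_i^*$ and all instances of $\alpha$ are algebraic in $x$. Put
\[
\varphi(c,y_1,y_2):=\exists x\,(\theta(x,c)\wedge\alpha(x,y_1,y_2)).
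\]
It suffices to satisfy this formula with $y_i\in N_i$.

Apply Lemma \ref{open} to $\varphi$ and $cb_1\ind_{M^*N_2}b_2$. We obtain a true formula $\psi(c,b_1;m,n_2)$ with $m\in M^*$ and $n_2\in N_2$. Apply it again to $\psi$ and $cmn_2\ind_{M^*N_1}b_1$. We obtain a true formula $\psi'(c,m,n_2;m_1,n_1)$ with $m_1\in M^*$ and $n_1\in N_1$.

Since $M^*\ind_M\acl(N_1N_2)$, there are $m',m_1'\in M$ with $\models\psi'(c,m',n_2;m_1',n_1)$. The choice of $\psi'$ gives $b_1'\in N_1$ with $\models\psi(c,b_1';m',n_2)$. The choice of $\psi$ gives $b_2'\in N_2$ with $\models\varphi(c,b_1',b_2')$.
\end{proof}

Since a block $P$ over $M$ has weight one, it is dominated over $M$ by any $c\in P\setminus M$. Its type is nonorthogonal to exactly one class, which we call the class of $P$.

\begin{prop}\label{block}
Let $P$ be a block over $M$.
\begin{enumerate}
\item $P=\acl(Md)$ for some $\mu$-tuple $d$.
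\item If $M$ is an $a$-model or $T$ is tt, then $P$ is determined by its class up to isomorphism over $M$. If $M$ is an $a$-model, $P$ realizes every regular type over $M$ in its class.
\end{enumerate}
\end{prop}

\begin{proof}
(a) As before, assume $M\subseteq M^*=\acl(J_0)$ and $P\ind_M M^*$. Choose a small $J\subseteq\olI\setminus J_0$ with $P\subseteq\acl(J_0J)$. Let $J_1\subseteq J$ be a minimal finite set with which $P$ forks over $M^*$, and let $e\in J_1$. Over $M^*\cup(J_1\setminus\{e\})$, the type of $P$ has weight one, $P$ forks with $e$, and $e$ is independent from $J\setminus J_1$. So $P$ is independent from $J\setminus J_1$ over that set. Thus the model $B=\acl(J_0\cup(J\setminus\{e\}))$ satisfies
\begin{equation}\label{one}
P\ind_M B\quad\text{and}\quad P\subseteq\acl(Be).
\end{equation}
Choose a tuple $b$ from $P$, of length less than $\mub$, with $e\ind_{Bb}P$. Then $P\subseteq\acl(Bb)$, and so $P=\acl(Mb)$ by \eqref{one}. This settles the case of infinite $\mu$.

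If $\mu$ is finite, we have $\models\alpha(b,m,e)$ with $m\in B$ and all instances of $\alpha$ algebraic in the first variable. By finite satisfiability there are $m'\in M$, and then $d\in P$, with $\models\alpha(b,m',d)$. Hence $P=\acl(Md)$.

(b) By Lemma \ref{three}(b) and weight one, no model lies strictly between $M$ and $P$. If $M$ is an $a$-model, so is $P$, and $P$ is therefore $a$-prime over $M$ and a realization of a regular type. If $T$ is tt, $P$ is prime over $M$ and a realization of a strongly regular type. Apply Fact \ref{facts}(b).
\end{proof}

\subsection{Structure}

\begin{thm}\label{main}
Let $M\preceq N$ be any models of $T$. Then $N=\acl(M\cup D)$ for an $M$-independent set $D$ of $\mu$-tuples of weight one over $M$.

More precisely, $\acl(Md)$ is a block for each $d\in D$, and $\acl(M\cup D')\preceq N$ for each $D'\subseteq D$. The number of blocks of each class depends only on $M$ and $N$. If $M$ is an $a$-model or $T$ is tt, these numbers determine $N$ up to isomorphism over $M$.
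\end{thm}

\begin{proof}
Let $(c_i)_i$ be a maximal $M$-independent family in $N$ of realizations of regular types over $M$. By Corollary \ref{hull}, choose $P_i\preceq N$ containing $Mc_i$ and dominated by $c_i$ over $M$. The $P_i$ are blocks, and they are independent over $M$ by Fact \ref{facts}(a). By Proposition \ref{amalgam}, the algebraic closure of $M$ and any subfamily is a model.

Let $M'=\acl(M\cup\bigcup_iP_i)$. If $M'\ne N$, Lemma \ref{three} gives $c\in N$ with $\tp(c/M)$ regular and $c\ind_M M'$, contrary to maximality. So $M'=N$, and Proposition \ref{block}(a) provides $D$.

Given any decomposition of $N$ into blocks, pick a realization of a regular type in each block. These elements dominate $N$, so they form a maximal independent family as above. Thus the number of blocks in a class is the dimension of that class in $N$ over $M$. The last assertion follows from Proposition \ref{block}(b) and stationarity.
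\end{proof}

\begin{thm}\label{converse}
For any complete theory $T$ of size $\tau$, the following are equivalent.
\begin{enumerate}
\item $T$ is almost indiscernible.
\item $T$ is $\tau$-stable, and for all $M\preceq N$, the model $N$ is the algebraic closure of $M$ and an $M$-independent set of weight one tuples of length at most $\tau$.
\item $T$ is $\tau$-stable, and there are a set $A$ and a cardinal $\nu$ such that every model containing $A$ is the algebraic closure of $A$ and an $A$-independent set of tuples of length at most $\nu$.
\item $T$ is $\tau$-stable, superstable and nonmultidimensional, and has algebraic amalgams.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d). Let $\chi=2^{|A|+\nu+\tau}$. By stability there is a saturated model $N\supseteq A$ of size $\chi^+$. Write $N=\acl(A\cup D)$ as in (c). The members of $D$ have at most $\chi$ strong types over $A$. For each strong type $q$ occurring $\chi^+$ times, list its realizations in $D$ as $(d_{q,\alpha}:\alpha<\chi^+)$. The remaining members form a set $D_0$ of size at most $\chi$.

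The tuples $(A,D_0,(d_{q,\alpha})_q)$, for $\alpha<\chi^+$, have at most $\chi$ entries and form an indiscernible set with algebraic closure $N$. So $T$ becomes almost indiscernible when we add $\chi$ empty predicates. This changes neither the models nor the definable sets. Apply Fact \ref{kp} and Proposition \ref{amalgam}.

(d)$\Rightarrow$(a). By $\tau$-stability there are an $a$-model $E$ and a model $E'\succ E$ realizing all of $S(E)$, both of size $\tau$. Let $(e_\alpha:\alpha<\tau^+)$ be a Morley sequence in the type over $E$ of an enumeration of $E'$. Each $N_\alpha=\acl(Ee_{<\alpha})$ is a model, hence an $a$-model. We show that $N=N_{\tau^+}$ is saturated.

Let $p$ be a type over $A\subseteq N$, where $|A|\le\tau$. Let $q\in S(N)$ be an extension of least rank. Choose $\alpha<\tau^+$ such that $A\subseteq N_\alpha$ and $q$ does not fork over $N_\alpha$. If $q$ is not algebraic, it is nonorthogonal to some $r\in S(E)$. Now $r|N_\alpha$ is realized in $N_{\alpha+1}$. By Fact \ref{facts}(b), $q|N_\alpha$ has a forking extension to $N_{\alpha+1}$, and so to $N$. This contradicts the choice of $q$. Hence $q$ is algebraic and $p$ is realized.
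\end{proof}

\subsection{Structure over a small base}

We now replace the base model by fewer than $\mub$ elements. For infinite $\mu$ this comes from a L\"owenheim--Skolem theorem in which $\tau$ does not appear.

\begin{prop}\label{ls}
If $\mu$ is infinite, every model $N$ has an elementary submodel $\acl(A)$ with $|A|\le\mu$.
\end{prop}

\begin{proof}
Let $A\subseteq N$ have size at most $\mu$. We find $A^+$, with $A\subseteq A^+\subseteq N$ and $|A^+|\le\mu$, such that $\stp(b/A)$ has a forking extension over $\acl(A^+)$ for every $b\in N\setminus\acl(A)$.

Choose $J\subseteq J'\subseteq\olI$ of size at most $\mu$, with $A\subseteq\acl(J)$ and $J'\setminus J$ infinite. By indiscernibility, $E=\acl(J')$ realizes every strong type over $A$. Take a maximal pair $(B,f)$ such that $B\subseteq N\setminus\acl(A)$ is $A$-independent and $f:B\to E$ is elementary over $\acl(A)$. Each element of $f(B)$ forks with $J'$ over $A$, so $|B|\le\mu$. Put $A^+=A\cup B$.

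Given $b$, let $b'\in E$ realize $\stp(b/A)$. By maximality, either $b$ forks with $B$ over $A$, or $b'$ forks with $f(B)$ over $A$. In both cases we have the required extension.

Now put $A_0=\emptyset$, $A_{n+1}=A_n^+$ and $A=\bigcup A_n$. Given a consistent formula over $\acl(A)$, strengthen it to a consistent formula $\psi$ over $\acl(A)$ of least rank $\rk$. Say $\psi$ is over $\acl(A_n)$, and let $b\in N$ satisfy it. Then $b\in\acl(A_n)$, since otherwise the rank could be lowered over $\acl(A_{n+1})$.
\end{proof}

For finite $\mu$ a finitely generated submodel need not exist, and we require two more lemmas.

\begin{lemma}\label{theta}
Let $N$ be a model. Every class is the class of a block over $N$. It contains a type $p\in S(N)$ for which there are a formula $\theta\in p$ and an ordinal $\gamma$ as follows. Here $A\subseteq N$ is any set containing the parameters of $\theta$.
\begin{enumerate}
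\item If $\rho(b/B)<\gamma$, then $\stp(b/B)\perp p$. The inequality holds whenever $\models\theta(b)$ and $b$ forks with $B\supseteq A$ over $A$.
\item The set $Q$ of global types which contain $\theta$ and are nonorthogonal to $p$ consists of regular types not forking over $A$.
\item If $p$ is nontrivial, $Q$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
The class is nonorthogonal to some type over $N$. Apply Theorem \ref{main} to a model realizing that type. One of the resulting blocks, $P$, has the given class. Choose $c\in P\setminus N$ with $\gamma=\rho(c/N)$ least. Put $p=\tp(c/N)$, and let $\theta_0$ bound $\rho(c/N)$. Then (a) holds for $\theta_0$, by Lemma \ref{three}(a).

Let $q\in Q$. By (a), $q$ does not fork over $A$, and all forking extensions of $q|\acl(A)$ are orthogonal to $p$. Over an $a$-model, $q$ is domination equivalent to $p\otimes s$ for some $s$. If $s$ were nonalgebraic, naming a realization of $s$ would give a forking extension still nonorthogonal to $p$. So $q$ is domination equivalent to $p$, and hence regular. This proves (b). Both (a) and (b) persist when we add conjuncts to $\theta_0$.

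Suppose $p$ is nontrivial. Over some model $M\succeq N$, take realizations $a_1,a_2,a_3$ of $p|M$ which are dependent but pairwise independent. Choose a formula $\chi(x_1,x_2,x_3)$ in their type over $M$ which implies $\theta_0(x_3)$, and bounds both $\rho(a_1/Ma_2a_3)<\gamma$ and $\rho(a_2/Ma_1a_3)<\gamma$. Let $\delta(x_1)$ say that $\exists x_3\,\chi$ holds for $x_2\models p|Mx_1$. Then $\delta\in p|M$. By the open mapping theorem, strengthen $\theta_0$ to $\theta\in p$ so that each type over $N$ containing $\theta$ has $\delta$ in its nonforking extension.

Given $q\in Q$, there are thus $b_1\models q|M$, $b_2\models p|Mb_1$ and $b_3$ with $\models\chi(b_1,b_2,b_3)$. We have $b_2\ind_M b_3$. For otherwise $\stp(b_3/Mb_2)$ and $\stp(b_1/Mb_2b_3)$ would both be orthogonal to $p$, and then so would $q$.

Now let $q$ be in the closure of $Q$. It does not fork over $A$. By compactness there are $b_1\models q|M$, $b_3$ and $b_2\models p|Mb_3$ with $\models\chi(b_1,b_2,b_3)$. By (a), $b_2$ forks with $b_1$ over $Mb_3$. So $\stp(b_1/Mb_3)$ is nonorthogonal to $p$. By (a) again it does not fork over $A$, so it is parallel to $q$. Hence $q\in Q$.
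\end{proof}

\begin{lemma}\label{weight}
Let $\mu$ and $A$ be finite. Let $\mathcal P$ consist of one regular type over $\acl(A)$ from each class. There are an $a$-model $E_0\supseteq A$, an $A$-independent set $U\subseteq E_0$ of realizations of members of $\mathcal P$, and an integer $w$, with the following property.

Suppose $A\subseteq A'$, $A'\ind_A E_0$, and $Y$ is dominated by $E_0$ over $A'$. If $c_1,\dots,c_k\in Y\setminus\acl(A')$, and these elements together with the members of $U$ are independent over $A'$, then $k\le w$.
\end{lemma}

\begin{proof}
After an automorphism, $A\subseteq E_0:=M_\omega$. By Theorem \ref{main} and Proposition \ref{block}(b), $e_\omega$ is dominated over $E_0$ by a finite independent tuple $\bar u\in\acl(E_0e_\omega)$ of realizations of the types $p|E_0$, for $p\in\mathcal P$. Choose $n<\omega$ with $A\subseteq\acl(I_n)$ and $e_\omega\bar u\ind_{I_n}E_0$.

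Then $(e_\alpha)_{\alpha\ge n}$ is a Morley sequence over $\acl(I_n)$. For $n\le\alpha<\omega$, choose $\bar u_\alpha$ so that $e_\alpha\bar u_\alpha$ and $e_\omega\bar u$ have the same strong type over $I_n$. Let $U$ be the set of entries of the $\bar u_\alpha$. It is independent over $A$, and $U\ind_A I_n$. By Fact \ref{facts}(a), $U$ dominates $E_0$ over $I_n$. So $I_nU$ dominates $E_0$ over $A$, and dominates $Y$ over $A'$.

Each $c_i$ therefore forks with $I_nU$ over $A'$, and so with $I_n$ over $A'U$. The $c_i$ are independent over $A'U$, and $I_n\ind_A A'U$. Take for $w$ the weight of $\stp(I_n/A)$.
\end{proof}

Call $\tp(d/M)$, and any stationary type parallel to it, a \emph{block type} if $\acl(Md)$ is a block over $M$. The choice of model does not matter. Indeed, if $M\preceq M'$ and $d\ind_M M'$, then $\acl(Md)$ is a model iff $\acl(M'd)$ is. One direction is Proposition \ref{amalgam}. The other holds because $\tp(M'/\acl(Md))$ is finitely satisfiable in $M$.

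\begin{thm}\label{small}
Every model $N$ of $T$ has the form $\acl(A\cup D)$, where $|A|<\mub$ and $D$ is an $A$-independent set of $\mu$-tuples of weight one over $A$. Their strong types over $A$ are block types. If $\mu$ is finite and $T$ is tt, we can arrange that only finitely many strong types occur.
\end{thm}

\begin{proof}
For infinite $\mu$, combine Proposition \ref{ls} and Theorem \ref{main}. So let $\mu$ be finite.

For each of the finitely many classes choose $p,\theta_p,\gamma_p$ by Lemma \ref{theta}, and let $\mathcal P$ be the set of these types $p$. Choose also a block type $r_p\in S(N)$ of a $\mu$-tuple, in the class of $p$ and of least possible rank, and a formula $\psi_p\in r_p$ of the same rank. Here rank means Morley rank if $T$ is tt, and $\rk$ otherwise. Let $A\subseteq N$ be a finite set containing the parameters of all the $\theta_p$ and $\psi_p$.

Let $D$ be a maximal $A$-independent set of tuples $d\in N$ such that $\stp(d/A)$ is a block type of full rank in one of the $\psi_p$. If $T$ is tt there are only finitely many such types.

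\claim{1} No proper elementary submodel of $N$ contains $A\cup D$.

Let $M$ be one. There is a block $\acl(Mb)\subseteq N$ with $b$ finite, say in the class of $p$. Take an $a$-model $E\succeq M$ with $E\ind_M b$. By Proposition \ref{block}(b), $b$ is interalgebraic over $E$ with a realization of $r_p|E$. By finite satisfiability, $b$ is interalgebraic over $M$ with a solution $d$ of $\psi_p$. Now $\tp(d/M)$ is a block type in the class of $p$, so its rank is at least that of $\psi_p$. Hence $d\ind_A M$, contrary to the maximality of $D$.

\claim{2} There is a finite $C\subseteq N$ such that $\stp(b/ADC)\perp p$ for all $p\in\mathcal P$ and $b\in\theta_p(N)$.

Suppose not. Then for some $p$ there is a sequence $(c_n)_{n<\omega}$ in $\theta_p(N)$ with $\stp(c_n/ADc_{<n})\not\perp p$. The global nonforking extensions $q_n$ of these types lie in the set $Q$ of Lemma \ref{theta}. In particular $c_n\ind_A Dc_{<n}$. If $p$ is trivial, let $q$ be its global nonforking extension. Otherwise let $q$ be an accumulation point of the sequence $(q_n)$. In both cases $q\in Q$.

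There are $n$ and $k$ such that $q_n$ is not almost orthogonal to $q^{(k)}$ over $\acl(Ac_{<n})$. To see this, apply Lemma \ref{weight} with $q$ in place of $p$, and realize $\stp(c_0\dots c_w/A)$ in $E_0$. If there were no such $n$ and $k$, this realization would, by induction, be independent from the realizations of $q$ in $U$. By orthogonality it would be independent from all of $U$. This contradicts the lemma for $A'=A$ and $Y=E_0$.

Fix such $n$ and $k$. Let $X\subseteq N$ be maximal subject to containing $A\cup D\cup\{c_m:m\ne n\}$ and satisfying $c_n\ind_A X$. Then $X$ is algebraically closed. By Lemma \ref{theta}(a),
\begin{equation}\label{low}
b\in N\text{ and }\rho(b/X)<\gamma_p\quad\text{imply}\quad b\in X.
\end{equation}

We show that $q|X$ is finitely satisfiable in $X$. Let $\varphi(x,a)\in q|X$. For all but finitely many $m$ we have $c_m\in X$ and $c_m\ind_A a$. If $p$ is nontrivial, then $\varphi(x,a)\in q_m$ for one such $m$, and $c_m$ is a solution. If $p$ is trivial, take any such $m$. By Fact \ref{facts}(c), some $c^*\models q|\acl(A)$ forks with $c_m$ over $A$. Regularity gives $c^*\ind_A a$, so $\models\varphi(c^*,a)$. Also $\rho(c^*/X)<\gamma_p$. By (R2) and \eqref{low}, $\varphi(x,a)$ has a solution in $X$.

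As $q$ is definable over $X$, it follows by induction that $q^{(k)}|X$ is finitely satisfiable in $X$. By the choice of $n$, some $\bar a\models q^{(k)}|X$ forks with $c_n$ over $X$. So $\rho(c_n/X\bar a)<\gamma_p$; let $\chi(x,\bar a)$ bound this rank. For any $\varphi\in\tp(c_n/X)$, there is $\bar a'\in X$ such that $\varphi(x)\wedge\chi(x,\bar a')$ is consistent. Its solutions in $N$ lie in $X$ by \eqref{low}.

Thus $\tp(c_n/X)$ is finitely satisfiable in $X$. By Lemma \ref{minimal} and the maximality of $X$, the set $X$ is a model. Since $c_n\notin X$, this contradicts Claim 1.

\claim{3} Let $B=\acl(ADC)$. A $B$-independent set of realizations of the types $p|B$, for $p\in\mathcal P$, is independent from $N$ over $B$.

By orthogonality it suffices to treat a finite tuple $\bar u\models p^{(k)}|B$. For $b\in\theta_p(N)$, every stationary extension of $\tp(b/B)$ is orthogonal to $p$, by Claim 2 and Lemma \ref{theta}(a). Adding these elements one at a time gives $\bar u\ind_B\theta_p(N)$. Also $\tp(\bar u/N)$ is finitely satisfiable in $\theta_p(N)$, so it does not fork over $B\cup\theta_p(N)$. The claim follows.

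\medskip
Now take $E_0$ and $U$ from Lemma \ref{weight} for $\mathcal P$, with $E_0\ind_A N$. Then $E=\acl(E_0D)$ is a model, hence an $a$-model. By Corollary \ref{hull}, let $N_1\supseteq NE_0$ be a model dominated by $E_0$ over $N$. Decompose $N_1$ into blocks over $E$.

If there were infinitely many blocks, $N_1$ would contain an infinite Morley sequence $V$ in $p|E$ for some $p\in\mathcal P$. Since $C$ is finite and $U\ind_A N$, we can discard finitely many members of $V$ to get $UV\ind_A B$. By Claim 3, $UV\ind_A N$. This contradicts Lemma \ref{weight} for $A'=N$ and $Y=N_1$.

So $N\subseteq\acl(Eb)$ for a finite $b$. Choose a finite $A_1\subseteq N$ with $b\ind_{EA_1}N$. Then $N\subseteq\acl(EA_1)$. As $N\ind_{AD}E$, we get $N=\acl(AA_1D)$. Finally choose a finite $D_1\subseteq D$ with $A_1\ind_{AD_1}D$, and replace $A$ and $D$ by $AA_1D_1$ and $D\setminus D_1$.
\end{proof}

The last step shows that any finite subset of $N$ can be added to $A$, at the cost of moving finitely many members of $D$ into $A$.

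\begin{exm}\label{sharp}
The set $A$ cannot be omitted, and for infinite $\mu$ the bound $|A|\le\mu$ cannot be lowered. Let $K$ be an algebraically closed field with the elements of $\overline{\mathbb Q}$ named, and let $S$ be a simple abelian surface over $\overline{\mathbb Q}$. Add sorts $X_j$, for $j<\nu$, each a principal homogeneous space for $S(K)$. Fix a point in each $X_j$, and append these points to each member of a transcendence basis. This witnesses almost indiscernibility, with $\mu$ the cardinal $\nu+1$.

Suppose that $A$ is empty and $\nu=1$, or that $|A|<\nu$ and $\nu$ is infinite. For some $j$, the translations of $X_j$ are automorphisms fixing $A$. They fix $\acl(A)$, since $S(K)$ is divisible. If they move an imaginary $d$, its stabilizer is finite, so $\stp(d/A)$ has $U$-rank at least $2$. In this theory weight equals $U$-rank, since over a model every element is interalgebraic with a tuple from $K$. So the translations fix every weight one tuple over $A$. Consequently $\acl(A\cup D)$ misses $X_j$ for every set $D$ of such tuples.
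\end{exm}

\section{Free algebras}

\begin{context}
$\mathcal V$ is a nontrivial variety in a language of size at most $\tau$, its free algebra on $\tau^+$ generators is saturated, and $T$ is the theory of that algebra. Elements now come from the home sort, and $\gen{X}$ is the subalgebra generated by $X$.
\end{context}

Section 2 applies with $\mu=1$. The monster model is free on $\olI$, the set $\olI$ is independent over $\emptyset$, and $\gen{J}$ is a model for small infinite $J\subseteq\olI$. See \cite[\S3]{PS} and \cite[3.4, 3.11]{KP}.

\subsection{The general theory}

Let $F=\gen{J}$ for a small infinite $J\subseteq\olI$. \emph{New generators} are distinct members of $\olI\setminus J$, and \emph{polynomials} are tuples of terms with parameters in $F$. A finite tuple $a$ can be written as $s(\bar y)$ with $s$ a polynomial and $\bar y$ new. Its \emph{locus} $\loc(a)$ is the image of $s$.

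By freeness, $\loc(a)$ is the set of images of $a$ under endomorphisms of $\Mons$ over $F$. So it is the least set containing $a$ which is positive primitive (pp) definable over $F$. Tuples with the same locus generate isomorphic algebras over $F$.

A subalgebra $H$ is \emph{pure} if every consistent pp formula over $H$ has a solution in $H$. Models are pure. For modules, the argument for (a) below appears in \cite[Proposition 8]{PR}; that for (b) is the usual one for atomic compact structures.

\begin{lemma}\label{dcc}\quad
\begin{enumerate}
\item The subsets of $\Mons^n$ which are pp definable with parameters satisfy the descending chain condition.
\item Every small pure subalgebra $H$ is a retract of $\Mons$. So if $F\subseteq H\subseteq\gen{Fd}$, then $H=\gen{Fh}$ for a tuple $h$ of the same length as $d$.
\item Let $H\supseteq Fa$ be a subalgebra, and $s$ a polynomial with image $\loc(a)$. If $a\in s(H)$, every consistent pp formula over $Fa$ has a solution in $H$.
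\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $F$ containing the parameters of a countable chain. The intersection of the chain is a union of loci, so it is both open and closed in $S_n(F)$. By compactness it equals a member of the chain.

(b) Extend the identity on $H$, one element at a time, to a map $f$ into $H$ preserving pp formulas. For the next element $b$, consider the sets $\varphi(\Mons,f(a))$, where $\varphi$ is pp and $\models\varphi(b,a)$. They are nonempty and closed under finite intersections. By (a) there is a least one, and by purity it has a point in $H$. Send $b$ to that point. For the last assertion, let $h$ be the image of $d$.

(c) If $\varphi(a,v)$ is consistent, so is $\varphi(s(\bar y),v)$ for new $\bar y$. Apply to a solution a homomorphism $\Mons\to H$ over $F$ which sends $s(\bar y)$ to $a$.
\end{proof}

In particular every model of $T$ is projective in $\mathcal V$. By (c), $\gen{Fa}$ is pure iff $a=s(v(a))$ for some polynomial $v$. So purity of $\gen{Fa}$ depends only on $\loc(a)$. When it holds, $\loc(a)$ is the image of the idempotent polynomial map $s\circ v$. We call the image of an idempotent polynomial map \emph{split}.

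\begin{thm}\label{coproduct}
For any models $M\preceq N$, the algebra $N$ is the coproduct in $\mathcal V$, amalgamated over $M$, of an independent family of blocks $\gen{Md}$, each generated over $M$ by one element.
\end{thm}

\begin{proof}
Let $N_1\ind_M N_2$, and use the notation of Proposition \ref{amalgam}. We can now take $\alpha$ of the form $x=t(y_1,y_2)$ for a term $t$. So $\gen{N_1N_2}$ is a model.

Let $f_1,f_2$ be homomorphisms from $N_1,N_2$ to an algebra in $\mathcal V$ which agree on $M$. Suppose $t(n_1,n_2)=t'(n_1,n_2)$ with $n_i\in N_i$. Write $n_i=u_i(m,b_i)$, where $m,b_1,b_2$ list distinct members of $J_0,J_1,J_2$. Then $t$ and $t'$ agree on $(u_1(x,y_1),u_2(x,y_2))$ identically in $\mathcal V$. By finite satisfiability, $n_i=u_i(m',b_i')$ for some $m'\in M$ and $b_i'\in N_i$. Hence $t(f_1n_1,f_2n_2)=t'(f_1n_1,f_2n_2)$. So $\gen{N_1N_2}$ is the amalgamated coproduct. The same follows for any independent family.

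By Theorem \ref{main} it remains to generate a block $P$ by one element. By \eqref{one} we may assume $P\ind_M B$ and $P\subseteq\gen{Be}$, where the model $B$ is generated by a subset of $\olI$. The algebra $\gen{BP}$ is a model, so it equals $\gen{Bh}$ for one element $h$, by Lemma \ref{dcc}(b). Choose a finite $n\in P$ with $h\in\gen{Bn}$. Then $P\subseteq\gen{Bn}$, and finite satisfiability gives $P=\gen{Mn}$. Also $n=t(m,h)$ for some terms $t$ and $m\in B$. So $n=t(m',d)$ for some $m'\in M$ and $d\in P$, and $P=\gen{Md}$.
\end{proof}

A model dominated over $M$ by a finite tuple has only finitely many blocks. It is therefore finitely generated over $M$ as an algebra.

\subsection{Total transcendence}

\begin{lemma}\label{rigid}
Let $X$ be split.
\begin{enumerate}
\item A surjective polynomial map $g:X\to X$ has a polynomial inverse.
\item Let $W$ be the image of a polynomial, and $g:W\times X\to X$ a polynomial map. If $g_{w_0}=g(w_0,\cdot)$ is the identity for some $w_0\in W$, then every $g_w$ is bijective.
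\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon$ be an idempotent polynomial map with image $X$.

(a) For new $\bar z$, write $\epsilon(\bar z)=g(x')$ with $x'\in X$. Sending the other new generators into $F$, we may assume $x'=f(\bar z)$ for a polynomial $f$. Specializing $\bar z$ shows that $f$ maps $X$ into $X$ and that $gf$ is the identity on $X$. The chain $f^n(X)$ stabilizes, and $f$ is injective on $X$, so $f(X)=X$.

(b) We may assume that $W=\Mons^k$ and, enlarging $F$, that $w_0\in F$. Take disjoint tuples $\bar z,y_1,y_2,\dots$ of new generators. The descending chain $g_{y_1}\cdots g_{y_n}(X)$ stabilizes. So for some $n$ and $x'\in X$,
\[
g_{y_1}\cdots g_{y_n}(\epsilon(\bar z))=g_{y_1}\cdots g_{y_{n+1}}(x').
\]
Given $w\in W$ and $x\in X$, apply an endomorphism over $F$ which sends $y_1,\dots,y_n$ to $w_0$, $y_{n+1}$ to $w$, and $\bar z$ to $x$. We get $x\in g_w(X)$. Now use (a), with $F$ enlarged to contain $w$.
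\end{proof}

The next lemma says that one formula witnesses the failure of a pure subalgebra to be a model.

\begin{lemma}\label{escape}
Suppose $h$ is finite and $H=\gen{Fh}$ is pure but not a model. There is a formula $\chi(u,z)$ over $F$ such that $\chi(h,z)$ is consistent, and $\chi(h',z)$ has no solution in $\gen{Fh'}$ whenever $\loc(h')=\loc(h)$.
\end{lemma}

\begin{proof}
Let $C\supseteq H$ be a model dominated by $h$ over $F$. Write $C=\gen{Fd}$ with $d$ finite, and $h=t(d)$ with $t$ a polynomial. Put $X=\loc(d)$, $Y=\loc(h)=t(X)$, and $X_u=\{z\in X:t(z)=u\}$. The set $X$ is split.

Over a larger $F_1=\gen{J_1}$ containing $h$, the set $X_h$ is a union of loci, and by compactness a finite union. Apply a retraction $\pi:\Mons\to H$ to the parameters of the corresponding polynomials. We obtain maps $\sigma_i(h,w)$, where the $\sigma_i$ are finitely many polynomials over $F$. They have two properties.
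\begin{itemize}
\item[(i)] $\sigma_i(u,w)\in X_u$ for all $u\in Y$ and all $w$.
\item[(ii)] Each point of $X_h$ in $H$ is $\sigma_i(h,w)$ for some $i$ and some $w\in H$.
\end{itemize}
For (i), apply an endomorphism which sends the generators new over $F_1$ to $w$, and which on $F_1$ is $\pi$ followed by an endomorphism over $F$ taking $h$ to $u$. For (ii), apply $\pi$. Let $\chi(u,z)$ be
\[
z\in X_u\ \wedge\ \bigwedge_i\neg\exists w\,(z=\sigma_i(u,w)).
\]
If $\loc(h')=Y$, then $h$ and $h'$ satisfy the same pp formulas over $F$. So (ii) holds for $h'$ and $\gen{Fh'}$, and $\chi(h',z)$ has no solution there. It remains to show $\models\chi(h,d)$.

Suppose not. As $C$ is a model, $d=\sigma(t(d),s(d))$ for a polynomial $s$ and some $\sigma=\sigma_i$. This equation holds throughout $X$. For $u\in Y$ define $f_u:X\to X_u$ by $f_u(z)=\sigma(u,s(z))$. It is the identity on $X_u$, so $X_u$ is split, with $u$ as an additional parameter. The maps $f_uf_{u'}:X_u\to X_u$, for $u'\in Y$, include the identity. By Lemma \ref{rigid}(b) they are all bijective. By symmetry, $f_{u'}:X_u\to X_{u'}$ is bijective for all $u,u'\in Y$. Therefore
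\[
G(z_1,z_2)=\big(f_{t(z_1)}(z_2),\,f_{t(z_2)}(z_1)\big)
\]
maps each $X_{u_1}\times X_{u_2}$ onto itself. By Lemma \ref{rigid}(a), $G$ is a permutation of $X\times X$ with a polynomial inverse over $F$.

Let $d_2$ be a copy of $d$ written in disjoint new generators. Then $d\ind_F d_2$, the algebra $\gen{Fdd_2}$ is a model, and $\loc(dd_2)=X\times X$. So $(d,d_2)\mapsto G(d,d_2)$ extends to an automorphism of this model over $F$. It fixes $h$ and sends $d$ to $d'=\sigma(h,s(d_2))$.

Hence $h$ dominates $d'$ over $F$, and $hd'\ind_F d_2$. By finite satisfiability, $d'=\sigma(h,s(m))$ for some $m\in F$. Thus $d'\in H$, and so $d\in H$. Then $H=C$ is a model, a contradiction.
\end{proof}

\begin{thm}\label{tt}
$T$ is totally transcendental.
\end{thm}

\begin{proof}
The parameters of a binary tree of formulas lie in some $F$. So it suffices to show that every nonempty closed $Z\subseteq S_1(F)$ has an isolated point.

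Call a finite tuple $h=(a,b)$ \emph{admissible} if $\tp(a/F)\in Z$. A \emph{condition} is a formula $\psi(x,y)$ over $F$ with an admissible solution. It is \emph{good} if all its admissible solutions have the same locus, and each is dominated by its first entry over $F$.

Any condition $\psi$ can be strengthened to a good one. Choose an admissible solution with $\rho(b/Fa)$ least, and add a formula bounding that rank. In every admissible solution $(a',b')$ of the result, $b'$ has least rank over $Fa'$ among the solutions of $\psi(a',y)$. So Lemma \ref{minimal} gives domination. Next, by Lemma \ref{dcc}(a), choose an admissible solution with minimal locus, and add the formula defining that locus.

We construct good conditions $\psi_n$, each implying the previous one, in increasing finite tuples of variables $v_n$. Start with any good $\psi_0$. Given $\psi_n$, let the common locus be the image of the polynomial $s_n$. Add new variables $w$ and the formula $v_n=s_n(w)$. If some admissible solution $h$ of $\psi_n$ has $\gen{Fh}$ pure but not a model, add also new variables $z$ and the formula $\chi(v_n,z)$ of Lemma \ref{escape}. The result is a condition. Strengthen it to a good $\psi_{n+1}$.

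As $Z$ is closed, compactness gives an increasing sequence of admissible solutions $h_n$ of $\psi_n$, with common first entry $a$. The algebra $H=\bigcup_n\gen{Fh_n}$ is pure by Lemma \ref{dcc}(c), and is dominated by $a$ over $F$. By Corollary \ref{hull} it lies in a model dominated by $a$, which is finitely generated over $F$. By Lemma \ref{dcc}(b), $H$ is finitely generated over $F$. So $H=\gen{Fh_n}=\gen{Fh_{n+1}}$ for some $n$.

It follows that no formula $\chi$ was added at stage $n$. All admissible solutions of $\psi_n$ have the locus of $h_n$, so they generate pure subalgebras over $F$, and hence they all generate models. The isomorphisms over $F$ between these models are elementary. So the admissible solutions all have the same type over $F$, and the projection of $\psi_n$ to the variable $x$ isolates a point of $Z$.
\end{proof}

In particular $T$ has a prime model, over which there are only finitely many blocks up to isomorphism. By Theorem \ref{coproduct}, the models of $T$ are exactly the amalgamated coproducts of copies of these blocks. We can also dispense with the prime model.

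\begin{thm}\label{generated}
Every model $N$ of $T$ is generated, as an algebra, by a finite set $A$ and an $A$-independent set $D$ of elements, where $D$ is a finite union of Morley sequences in weight one strong types over $A$.
\end{thm}

\begin{proof}
By Theorems \ref{small} and \ref{tt}, $N=\acl(A\cup D)$ with $A$ finite and with finitely many block types occurring in $D$. We use repeatedly the remark following Theorem \ref{small}. First, we may take $A$ in the home sort.

For each of these block types, a realization $d$ of its nonforking extension to $N$ is interalgebraic over $N$ with an element generating the block as an algebra. Enlarge $A$ so that the types of these pairs do not fork over $A$, and replace each member of $D$ by the corresponding generator. Then $\gen{Ed}$ is a model whenever $d\in D$ and $E\supseteq A$ is a model with $d\ind_A E$. As for block types, this property does not depend on the choice of $E$.

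Choose a finite $J_0\subseteq\olI$ with $A\subseteq\gen{J_0}$, and move $N$ over $A$ so that $N\ind_A J_0$. Choose a small $J\supseteq J_0$ in $\olI$ with $N\subseteq\gen{J}$, and a countably infinite $J'\subseteq\olI\setminus J$. The model $E=\gen{J_0J'}$ is independent from $N$ over $A$. So $\gen{ED}$ is a model, and it contains $\acl(AD)=N$.

Let $\pi:\Mons\to N$ be the homomorphism which agrees on $J$ with a retraction onto $N$, and sends $\olI\setminus J$ to a single element of $N$. It fixes $N$. Hence $N$ is generated by $D$ and the finite set $\pi(J_0\cup J')$. Add that set to $A$.
\end{proof}

\section{Questions and open problems}

\begin{question}
Can algebraic amalgams be characterized in terms of binding groups? The $\aleph_1$-categorical theory of \cite[Example 1.4]{KP} lacks them because of a family of unrelated principal homogeneous spaces.
\end{question}

\begin{question}
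For finite $\mu$, can the size of $A$ in Theorem \ref{small} be bounded in terms of $T$ alone?
\end{question}

\begin{question}
Can the blocks of Theorem \ref{coproduct} be recognized by an algebraic property, as the indecomposable projective modules are? This would be a step towards the classification of varieties requested in \cite[Question 4.4]{KP}.
\end{question}

\end{document}
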